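\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UCN}{\bar\chi}

\begin{document}

\title{On rainbow-free colorings and multiple blocking sets of $\PG(n,q)$:
short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider colorings of the points of $\PG(n,q)$ in which some color is
repeated on every $(n-k)$-space. Bl\'azsik, H\'eger and Sz\H{o}nyi determined
the largest possible number of colors for many parameters, and showed that a
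coloring with almost that many colors has a monochromatic double blocking set.
We give a short, self-contained proof that works for all $n$, $k$ and $q$ at
once and yields better bounds. It consists of a degree estimate for one
polynomial in two variables and a second moment computation. We also give a
short proof of their description of small weighted $t$-fold blocking sets of
$\PG(n,p)$, $p$ prime.
\end{abstract}

\section{Introduction and results}

Let $\cH$ be a hypergraph on the point set $V$. A \emph{coloring} of $\cH$ with
$N$ colors is a partition of $V$ into nonempty \emph{color classes}
$C_1,\ldots,C_N$. It is \emph{rainbow-free} if every hyperedge contains a
\emph{monochromatic pair}, that is, two distinct points from one class. The
largest $N$ for which there is such a coloring is Voloshin's \emph{upper
chromatic number} $\UCN(\cH)$, see \cite{V}.

\begin{definition}
A \emph{$2$-transversal} of $\cH$ is a set having at least two points on every
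hyperedge, and $\tau_2(\cH)$ is the minimum size of such a set. A coloring is
\emph{trivial} if one of its classes is a $2$-transversal.
\end{definition}

Trivial colorings are rainbow-free, and the best of them consist of a smallest
$2$-transversal and singletons. Therefore
\begin{equation}\label{trivbound}
\UCN(\cH)\geq |V|-\tau_2(\cH)+1 .
\end{equation}

For $1\leq k\leq n-1$, the hypergraph $\cH(n,n-k,q)$ has the points of
$\PG(n,q)$ as points and the $(n-k)$-spaces (subspaces of projective dimension
$n-k$) as hyperedges. We write $\theta_j=(q^{j+1}-1)/(q-1)$ for the size of a
$j$-space. Projective planes were first treated by Bacs\'o and Tuza \cite{BT},
and equality in \eqref{trivbound} was later established for many Desarguesian
planes.

\begin{result}[Bacs\'o, H\'eger, Sz\H{o}nyi \cite{BaHSz}]\label{planes}
If $q>256$ is a square, or $q=p^h$ for a prime $p\geq29$ and an odd $h\geq3$,
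then \eqref{trivbound} is an equality for $\PG(2,q)$.
\end{result}

Bl\'azsik, H\'eger and Sz\H{o}nyi \cite{BHSz} went on to higher dimensions,
where they proved an exact result and two stability results. We derive all
three from the next theorem, which has no condition on the field.

\begin{theorem}\label{main}
Let $q$ be a prime power and $1\leq k\leq n-1$. Every rainbow-free coloring of
$\cH(n,n-k,q)$ with
\[
N\geq\theta_n-\tfrac{16}{7}q^k+2
\]
colors is trivial.
\end{theorem}

The exact result is \cite[Theorem 1.6]{BHSz}, where $q\geq17$ is required for
$k=1$, and $q\geq13$ for $k\geq2$.

\begin{theorem}\label{exact}
If $1\leq k<\frac n2$ and $q\geq8$, then
\[
\UCN(\cH(n,n-k,q))=\theta_n-\tau_2(\cH(n,n-k,q))+1=\theta_n-2\theta_k+1 .
\]
\end{theorem}

The stability results \cite[Theorems 1.7 and 1.8]{BHSz} can be stated together.

\begin{theorem}\label{stab}
Let $1\leq k\leq n-1$ and $q=p^h$ with $p$ prime. Assume one of the following:
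\begin{itemize}
\item[(i)] $h=1$, $q\geq11$ and
$\delta=\frac12\left((\sqrt2-1)q^k-3\theta_{k-1}-8\right)$;
\item[(ii)] $h\geq2$, $k\geq2$, $q\geq25$ and
$\delta=\frac12\left(q^{k-1}-\theta_{k-2}-3\right)$;
\item[(iii)] $h\geq2$, $p\geq11$, $q^k\geq239$ and
$\delta=\frac{q^k}{200}-\theta_{k-1}-\frac32$.
\end{itemize}
Then every rainbow-free coloring of $\cH(n,n-k,q)$ with
$N\geq\theta_n-2\theta_k+1-\delta$ colors is trivial. In cases (i) and (ii),
one of its classes even contains two disjoint $k$-spaces; so in these cases
$\UCN(\cH(n,n-k,q))<\theta_n-2\theta_k+1-\delta$ whenever $k\geq\frac n2$.
\end{theorem}

The two $k$-spaces in case (i) come from a theorem on blocking sets (see
Section \ref{sec:bl} for the terminology). It was obtained for
$t\leq\frac38p+1$ in \cite[Theorem 1.9]{BHSz}, and we reprove it as well.

\begin{theorem}\label{blset}
Let $p$ be a prime and $t\leq p$. Every weighted $t$-fold $k$-blocking set
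$\cB$ of $\PG(n,p)$ with $|\cB|<(t+\frac12)p^k$ contains a sum of $t$ not
necessarily distinct $k$-spaces. If $\cB$ is minimal, it is therefore equal to
this sum.
\end{theorem}

The coloring arguments of \cite{BHSz} study the union of the classes of size at
least two. Its size is reduced in several rounds with the help of Harrach's
unique reducibility theorem \cite{Harrach}, and triviality is then deduced from
structure theorems on blocking sets. Case (iii) also needs a cone construction,
the Andr\'e--Bruck--Bose representation and an analysis of long secants. Here
we bound the size of a single class from above, and then average one inequality
over a random subspace. This is done in Subsection \ref{sec:main}, which can be
read on its own.

No outside result is used for Theorems \ref{main} and \ref{exact}, or for the
triviality assertion of Theorem \ref{stab}. The two results on uncolored
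blocking sets quoted in Section \ref{sec:bl}, on which \cite{BHSz} relies too,
are needed only for Theorem \ref{blset} and the last sentence of Theorem
\ref{stab}.

\section{Weighted multiple blocking sets of small size}\label{sec:bl}

\subsection{Notation and known results}

\begin{definition}
A \emph{weighted set} $\cB$ in $\PG(n,q)$ assigns a nonnegative integer weight
to each point. We write $w(S)$ for the total weight of a point set $S$, and
$|\cB|$ for that of the whole space. Sums and containment of weighted sets are
understood pointwise, and ordinary sets have weights $0$ and $1$. We call $\cB$
a \emph{$t$-fold $k$-blocking set} if $w(U)\geq t$ for all $(n-k)$-spaces $U$,
and \emph{minimal} if no weight can be lowered without losing this property.
\end{definition}

Thus the $2$-transversals of $\cH(n,n-k,q)$ are the ordinary $2$-fold
$k$-blocking sets. The following bound and its proof are standard.

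\begin{proposition}\label{folk}
If $1\leq t\leq q$, then a weighted $t$-fold $k$-blocking set $\cB$ of
$\PG(n,q)$ satisfies $|\cB|\geq t\theta_k$.
\end{proposition}
\begin{proof}
Let $W$ be a possibly empty subspace of weight zero whose dimension $d$ is as
large as possible; then $d\leq n-k-1$. The $\theta_{n-d-1}$ subspaces of
dimension $d+1$ through $W$ partition the points outside $W$. If $d=n-k-1$,
each has weight at least $t$. Otherwise each has positive weight, and there are
at least $\theta_{k+1}>t\theta_k$ of them.
\end{proof}

We quote the next two results from the versions recorded in
\cite[Section 2.1]{BHSz}, restricted to the cases we need.

\begin{result}[{Ferret, Storme, Sziklai, Weiner \cite[Theorem 4.2]{FSSzW}}]
\label{modp}
Let $p$ be a prime, $1\leq k\leq n-1$, and let $\cB$ be a minimal weighted
$t$-fold $k$-blocking set of $\PG(n,p)$ with $|\cB|<(t+\frac12)p^k$. Then
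$w(U)\equiv t\pmod p$ for every $(n-k)$-space $U$.
\end{result}

\begin{result}[{Klein, Metsch \cite[Theorem 11]{KM}}]\label{KM}
Let $q\geq3$ and $2\leq k\leq n-1$. A $2$-fold $k$-blocking set of $\PG(n,q)$
of size at most $2\theta_k+(q-2)\theta_{k-2}$ contains a sum of two $k$-spaces.
\end{result}

Result \ref{KM} is the case $t=2$, $r=q-2$ of the cited theorem. That theorem
also assumes that blocking sets of $\PG(2,q)$ with at most $q+t$ points contain
a line, which holds for $t=2$ by Bruen's bound $q+\sqrt q+1$ \cite{Bruen71}.

\subsection{Proof of Theorem \ref{blset}}

We allow $0\leq k\leq n$ and $0\leq t\leq p$, and use induction on $n+t$. The
statement is obvious if $t=0$, $k=0$ or $k=n$, so we exclude these cases. We
may assume that $\cB$ is minimal, so that Result \ref{modp} applies.

\medskip
\noindent\textbf{Step 1: some hyperplane has weight at least $p^k$.}
By minimality, some $(n-k)$-space has weight exactly $t$. Inside it, choose an
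$(n-k-1)$-space $W$ of weight $u$ with $1\leq u\leq t$. The $(n-k)$-spaces $U$
through $W$ are the points of a quotient space $\PG(k,p)$. Give $U$ the weight
$(w(U)-t)/p$, a nonnegative integer, and call the resulting weighted set $\cA$.
If a $j$-space of the quotient has weight $\alpha$ in $\cA$, then the
corresponding subspace $S\supset W$ has
\begin{equation}\label{quot}
w(S)=u+(t-u)\theta_j+p\alpha .
\end{equation}
For $j=1$, Proposition \ref{folk}, applied inside $S$, gives $w(S)\geq t(p+1)$,
that is, $\alpha\geq u$. For $j=k$ we get
$p|\cA|\leq|\cB|-(t-u)p^k<(u+\frac12)p^k$. So $\cA$ is a $u$-fold
$(k-1)$-blocking set of size less than $(u+\frac12)p^{k-1}$, and by induction
it contains a $(k-1)$-space. By \eqref{quot}, the corresponding hyperplane $H$
of $\PG(n,p)$ has $w(H)\geq p\theta_{k-1}\geq p^k$.

\medskip
\noindent\textbf{Step 2: $\cB$ contains a $k$-space.}
Let $W'$ be an $(n-k-1)$-space of $H$ of minimum weight $v$. As $W\subseteq H$,
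we have $v\leq t$. There are $p^k$ subspaces of dimension $n-k$ through $W'$
that do not lie in $H$, and each has weight at least $t-v$ outside $H$. Hence
\[
p^k\leq w(H)\leq|\cB|-(t-v)p^k<(v+\tfrac12)p^k .
\]
So $v\geq1$, and the induction hypothesis applies to the restriction of $\cB$
to $H$, which is a $v$-fold $k$-blocking set of $H$. We obtain a $k$-space $K$
contained in $\cB$.

\medskip
\noindent\textbf{Step 3: removing $K$.}
Every $(n-k)$-space meets $K$ in $1\pmod p$ points. Its weight in $\cB-K$ is
thus $t-1\pmod p$, and hence at least $t-1$. As $|\cB-K|<(t-\frac12)p^k$,
induction provides the other $t-1$ subspaces. \hfill$\Box$

\section{On rainbow-free colorings of $\cH(n,n-k,q)$}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

The polynomial argument below follows the method of Jamison \cite{Jamison} and
Brouwer and Schrijver \cite{BS}, with multiplicities as in Bruen \cite{Bruen92}
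and Ball and Serra \cite{BallSerra}. It takes over the role of
\cite[Lemma 3.7]{BHSz} and of Harrach's theorem. Counting monochromatic pairs
is already a tool in \cite{BaHSz,BHSz}, and the mean square of the difference
of two colors is familiar from lower bounds on discrepancy.

\medskip
\noindent\textbf{Notation.}
Fix a rainbow-free coloring $C_1,\ldots,C_N$ of $\cH(n,n-k,q)$, and put
\[
Q=q^k,\qquad \F=\GF(Q),\qquad D=\theta_n-N=\sum_{i=1}^N(|C_i|-1).
\]
Let $\Omega$ be the set of $\GF(q)$-linear maps $f\colon\GF(q)^{n+1}\to\F$; it
is a vector space over $\F$. We fix a representing vector for each point $R$,
so that $f(R)$ is defined, and let $Z(f)$ be the set of points $R$ with
$f(R)=0$. Since $\F$ has dimension $k$ over $\GF(q)$, the sets $Z(f)$ are
exactly the subspaces of dimension at least $n-k$. In particular, each of them
contains a monochromatic pair.

We start with the summation used in the proof of the Chevalley--Warning
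theorem, applied to a derivative.

\begin{lemma}\label{sum}
If $\Phi\in\F[x,y]$ and
$\sum_{x,y\in\F}\frac{\partial\Phi}{\partial y}(x,y)\neq0$, then
$\deg\Phi\geq3Q-2$.
\end{lemma}
\begin{proof}
Some monomial $x^iy^j$ of $\Phi$ with $j\geq1$ satisfies
$j\left(\sum_{x\in\F}x^i\right)\bigl(\sum_{y\in\F}y^{j-1}\bigr)\neq0$. Then $i$
and $j-1$ are positive multiples of $Q-1$. Also $j\neq Q$, because $Q=0$ in
$\F$. Hence $i\geq Q-1$ and $j\geq2Q-1$.
\end{proof}

The next proposition shows that a large class must block every $(n-k)$-space
twice by itself.

\begin{proposition}\label{class}
If a color class $C$ is not a $2$-transversal, then $|C|\leq2D-3Q+3$.
\end{proposition}
\begin{proof}
Among the maps $f\in\Omega$ with $|Z(f)\cap C|\leq1$, choose $f_0$ so that
$U=Z(f_0)$ contains as few monochromatic pairs as possible. Let $\{P,P'\}$ be
one of these pairs; its class is not $C$.

From each class other than $C$, delete its points in $U$ or, if it has none
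there, one arbitrary point. Let $T$ be the set of remaining points of these
$N-1$ classes. Every one of them loses a point, and the class of $P$ and $P'$
loses at least two, so
\[
T\cap U=\emptyset,\qquad |T|\leq\theta_n-|C|-N=D-|C| .
\]
For every $f\in\Omega$ we claim:
\begin{itemize}
\item[$(*)$] if $\{P,P'\}\not\subseteq Z(f)$, then $Z(f)$ contains two points
of $C$ or a point of $T$.
\end{itemize}
Otherwise $|Z(f)\cap C|\leq1$, and each monochromatic pair in $Z(f)$ consists
of two deleted points of one class, and so lies in $U$. As $\{P,P'\}$ is not
among these pairs, this contradicts the choice of $f_0$.

Let $A$ be the point of $C\cap U$ if there is one, and let $A=P'$ otherwise. In
both cases $A\neq P$ and $(C\cup\{A\})\cap U=\{A\}$. Choose $f_1,f_2\in\Omega$
with
\[
f_1(P)\neq0,\qquad f_2(P)=0,\qquad f_2(P')\neq0,\qquad f_2(A)\neq0 .
\]
Such an $f_2$ exists since the space of maps vanishing at $P$ is not the union
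of two proper subspaces. For a point $R$ put
$\ell_R(x,y)=f_0(R)+xf_1(R)+yf_2(R)$, and let
\[
\Phi=\prod_{R\in C\cup\{A\}}\ell_R\cdot\prod_{R\in T}\ell_R^2 .
\]

Let $(x,y)\in\F^2\setminus\{(0,0)\}$. The map $f=f_0+xf_1+yf_2$ is nonzero at
$P$ if $x\neq0$, and at $P'$ if $x=0$. By $(*)$, at least two factors of
$\Phi$, counted with multiplicity, vanish at $(x,y)$. Hence
$\partial\Phi/\partial y$ vanishes there. At $(0,0)$ the only vanishing factor
is $\ell_A$, and $\partial\ell_A/\partial y=f_2(A)\neq0$, so
$\partial\Phi/\partial y$ does not vanish there. Lemma \ref{sum} now gives
\[
3Q-2\leq\deg\Phi\leq|C|+1+2|T|\leq2D-|C|+1 . \qedhere
\]
\end{proof}

It remains to see that a coloring with many colors does have a large class.

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis says that $D+2\leq\frac{16}{7}Q$. Suppose that the coloring is
not trivial; in particular, $N\geq2$. Order the classes by decreasing size, and
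write $|C_1|=aQ$ and $|C_2|=bQ$. Proposition \ref{class} gives
$0<b\leq a\leq\frac{11}{7}$.

For $f\in\Omega$ let $X_i=|Z(f)\cap C_i|$. Then
\begin{equation}\label{point}
10\leq(X_1-X_2)^2+3(X_1+X_2)+5\sum_{i\geq3}X_i(X_i-1).
\end{equation}
Indeed, $X_i\geq2$ for some $i$, and if $i\geq3$, then the last term suffices.
Otherwise the first two terms give at least $4+6$, $1+9$ or $0+12$, according
as $X_1+X_2$ is $2$, $3$ or larger.

Now choose $f\in\Omega$ uniformly at random. Its values at two distinct points
are independent and uniform in $\F$. Hence $\E(X_1+X_2)=a+b$,
\[
\E\left[(X_1-X_2)^2\right]=(a-b)^2+(a+b)\left(1-\tfrac1Q\right),
\]
and
\[
\sum_{i\geq3}\E\left[X_i(X_i-1)\right]
=\sum_{i\geq3}\frac{|C_i|(|C_i|-1)}{Q^2}
\leq b\cdot\frac{D+2-|C_1|-|C_2|}{Q}
\leq b\left(\tfrac{16}{7}-a-b\right).
\]
Taking expectations in \eqref{point}, we obtain
\[
10\leq G(a):=(a-b)^2+4(a+b)+5b\left(\tfrac{16}{7}-a-b\right).
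\]
For fixed $b$ the function $G$ is convex, and at the ends of the interval
$b\leq a\leq\frac{11}{7}$ we have
\begin{align*}
G(b)&=\tfrac{136}{7}b-10b^2<20b-10b^2\leq10,\\
G\left(\tfrac{11}{7}\right)&=\tfrac{429}{49}+\tfrac{31}{7}b-4b^2
=\tfrac{7825}{784}-\left(2b-\tfrac{31}{28}\right)^2<10 .
\end{align*}
Thus $G(a)<10$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{exact} and \ref{stab}}

We keep the notation $Q=q^k$, and use $\theta_k=Q+\theta_{k-1}$ and
$\theta_{k-1}<Q/(q-1)$.

\begin{proof}[Proof of Theorem \ref{exact}]
Write $\tau_2=\tau_2(\cH(n,n-k,q))$. A coloring with at least
$\theta_n-\tau_2+2$ colors has no class of size $\tau_2$ or more, so it is not
trivial. By Theorem \ref{main}, it follows that
\begin{equation}\label{sharp}
\UCN(\cH(n,n-k,q))=\theta_n-\tau_2+1\quad\text{whenever}\quad
\tau_2\leq\tfrac{16}{7}Q .
\end{equation}
For $k<\frac n2$ there are two disjoint $k$-spaces. Their union is a
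$2$-transversal, so $\tau_2=2\theta_k$ by Proposition \ref{folk}. Finally,
$2\theta_k<\frac{16}{7}Q$ for $q\geq8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Theorem \ref{main} applies if $2\theta_{k-1}+\delta+1\leq\frac27Q$. In cases
(i), (ii) and (iii), the left-hand side is less than
\[
\left(\tfrac{\sqrt2-1}{2}+\tfrac1{20}\right)Q,\qquad
\left(\tfrac1{12}+\tfrac1{50}\right)Q,\qquad
\left(\tfrac1{120}+\tfrac1{200}\right)Q,
\]
respectively, and all three coefficients are below $0.26<\frac27$. So some
class $C$ is a $2$-fold $k$-blocking set, and the coloring is trivial.

Moreover, $|C|\leq\theta_n-N+1\leq2\theta_k+\delta<\frac{16}{7}Q<\frac52Q$. In
case (i) we apply Theorem \ref{blset} with $t=2$. In case (ii) we have
$\delta=\frac12(q-2)\theta_{k-2}-1$, and we apply Result \ref{KM}. Either way
$C$ contains a sum of two $k$-spaces, and these are disjoint since $C$ is an
ordinary set. This forces $n\geq2k+1$, so no such coloring exists if
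$k\geq\frac n2$.
\end{proof}

\begin{remark}
For a prime power $r$ and $m\geq2$, Csajb\'ok et al.\ \cite{Csajbok} construct
double blocking sets of size $2(r^m+r^{m-1}+1)$ in $\PG(2,r^m)$. This is at
most $\frac{16}{7}r^m$ if $r\geq8$. Hence \eqref{sharp} also gives Result
\ref{planes}, and extends it to all fields having a proper subfield of order at
least $8$.
\end{remark}

\begin{remark}
The constant $\frac{16}{7}$ is not optimized, but for $k<\frac n2$ the term
$\frac{16}{7}q^k$ in Theorem \ref{main} cannot be replaced by $3\theta_k$. To
see this, split the union of three pairwise disjoint $k$-spaces into two
classes of size less than $2\theta_k$, and let all other classes be singletons.
This coloring has $\theta_n-3\theta_k+2$ colors. It is rainbow-free by the
pigeonhole principle, and nontrivial by Proposition \ref{folk}.
\end{remark}

\end{document}
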